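\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\baire}{{}^{\nat}\nat}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{\mathbin{{}^\frown}}
\newcommand{\setdef}{\;|\;}
\newcommand{\ed}{\mathrm{e}}
\newcommand{\edh}{\dot{\mathrm{e}}}
\DeclareMathOperator{\lh}{lh}

\title[A closed maximal eventually different family]
{A closed maximal eventually different family from K\H{o}nig's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof in ZF that there is a $\Pi^0_1$ maximal eventually
different family. The family is defined in one step, and its maximality comes
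from K\H{o}nig's lemma.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{A}
Two functions from $\nat$ to $\nat$ are \emph{eventually different} if they
agree at only finitely many points. A set of pairwise eventually different
functions is a \emph{maximal eventually different family}, or \emph{medf}, if
it is not properly contained in another such set.

\medskip

Although no infinite mad family is analytic \cite{mathias}, Horowitz and Shelah
\cite{hs} found a Borel \emph{medf}. They also announced the following
strengthening, for which Schrittesser \cite{closed} gave a proof.

\begin{thm}\label{t.main}
Some maximal eventually different family is $\Pi^0_1$, that is, effectively
closed.
\end{thm}

The purpose of this note is to prove Theorem~\ref{t.main} more simply. As in the
earlier proofs, we attach to each function $f$ a code for its initial segments,
and then overwrite the code with $f$ itself on a sparse set. It is safe to do so
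on an antichain of a certain forest associated with $f$. The difficulty has been
to select that antichain.

In \cite{closed} the selection depends on a $\Pi^0_3$ property of $f$, and a
second construction is needed to remove quantifiers. Schrittesser's later proof
\cite{compact}, the simplest we know of, gives a closed family directly and also
covers bounded product spaces. It uses an infinite binary sequence as a second
parameter, an admissibility condition on this sequence in terms of nested
congruence classes, a rule for when to stop overwriting, and a dichotomy in
whose proof the parameter is built by recursion.

Our observation is that no selection is needed. \emph{The levels of the forest
are disjoint antichains, so we can use all of them}, giving $f$ one member of
the family for each level. If some level is infinite, the corresponding member
agrees with $f$ infinitely often. If none is, K\H{o}nig's lemma gives an
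infinite chain, and this chain spells out a member which does.

\medskip

{\it Note:}
The strategy of overwriting codes on almost disjoint sets is due to Horowitz and
Shelah. The codes, the sets $B(f)$, the order $\prec^f$ and the decoding from
even coordinates are taken, with small changes, from \cite{closed}. The idea of
giving each $f$ several members by means of a second parameter is from
\cite{compact}. What we add is the use of the levels, with their index as that
parameter.

Among recent work, McDonald \cite{mcdonald} gives an exposition of the
construction in \cite{compact}, and Schembecker \cite[Lemma~5.1]{schembecker}
gives a direct way to turn a Borel \emph{medf} into a closed one. For versions
relative to an ideal, see \cite{hzz} and the work of He, Luo, Schrittesser and
Zhang described there. Our proof uses no result from these papers.

\medskip

\paragraph{B}
We write $\lh(s)$ for the length of a finite sequence $s$, and $k\conc f$ for
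the finite or infinite sequence $f$ with the number $k$ put in front. Let
$n\mapsto s_n$ be a computable bijection from $\nat$ to the set of finite
sequences of natural numbers, with inverse $s\mapsto\#s$. A set
$\mathcal E\subseteq\baire$ is $\Pi^0_1$ if it has the form
$\{g\setdef(\forall n)\,R(g,n)\}$, where $R$ is decided by an algorithm which
halts for every oracle $g$ and input $n$.

A \emph{forest} is a subset of $\nat$ with a strict partial order in which the
predecessors of each point form a finite chain. Its \emph{$k$th level} consists
of the points with exactly $k$ predecessors. The levels are pairwise disjoint.
Each is an antichain, since a point has more predecessors than any point below
it. We work in ZF throughout.

\medskip

\paragraph{C}
Section~\ref{s.ingredients} introduces the codes and the forests. In
Section~\ref{s.family} we define the family and show that it is a \emph{medf},
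and in Section~\ref{s.closed} we check that it is $\Pi^0_1$.

\section{The ingredients}\label{s.ingredients}

\begin{dfn}\label{d.tools}
Let $f\in\baire$ and $k\in\nat$.
\begin{enumerate}[A.]
\item The \emph{code} $\ed(k,f)\in\baire$ is given by
$\ed(k,f)(n)=\#\big(k\conc(f\res n)\big)$.
\item Let $B(f)=\{2i+1\setdef s_i\subseteq f\}$. For $m,n\in B(f)$ put
\[
m\prec^f n\iff
\lh(s_{f(m)})=m+1\ \wedge\ \lh(s_{f(n)})=n+1\ \wedge\
s_{f(m)}\subsetneq s_{f(n)}.
\]
\item Let $L(k,f)$ be the set of $n\in B(f)$ with exactly $k$ predecessors
under $\prec^f$.
\end{enumerate}
\end{dfn}

The relation $\prec^f$ is a strict partial order, and $m\prec^f n$ implies
$m<n$. Two distinct predecessors $m,m'$ of $n$ are comparable, because
$s_{f(m)}$ and $s_{f(m')}$ are initial segments of $s_{f(n)}$ of different
lengths. So $(B(f),\prec^f)$ is an infinite forest with levels $L(k,f)$. We
shall use three facts.
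\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{f.codes}
\emph{If $(k,f)\neq(j,h)$, then $\ed(k,f)$ and $\ed(j,h)$ are eventually
different.} Indeed, $k\conc(f\res n)\neq j\conc(h\res n)$ for all large $n$.
\item\label{f.ad}
\emph{If $f\neq h$, then $B(f)\cap B(h)$ is finite.} Indeed, $f$ and $h$ have
only finitely many initial segments in common. As the levels of one forest are
disjoint, it follows that $L(k,f)\cap L(j,h)$ is finite whenever
$(k,f)\neq(j,h)$.
\item\label{f.level}
\emph{On $L(k,f)$, the function $f$ agrees with any code $\ed(j,h)$ at most
once.} Indeed, agreement at two points $m<n$ of $B(f)$ means that
$s_{f(m)}=j\conc(h\res m)$ and $s_{f(n)}=j\conc(h\res n)$, whence $m\prec^f n$.
But $L(k,f)$ is an antichain.
\end{enumerate}

We also need K\H{o}nig's lemma. We recall its proof, which uses no choice.

\begin{lem}[\cite{konig}]\label{l.konig}
An infinite forest whose levels are all finite contains an infinite chain.
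\end{lem}
\begin{proof}
Call a point \emph{large} if infinitely many points lie above it. Every point
lies at or above one of the finitely many points of level $0$, so one of these
is large. If $n$ is a large point of level $k$, then every point above $n$ lies
at or above one of the finitely many points of level $k+1$ above $n$, so one of
these is large. Taking the numerically least such point at each step gives an
infinite chain.
\end{proof}

\section{A family with one member for each level}\label{s.family}

\begin{dfn}[The \emph{medf} $\mathcal E$]
For $k\in\nat$ and $f\in\baire$ put
\[
\edh(k,f)(n)=
\begin{cases}
f(n) & \text{if $n\in L(k,f)$,}\\
\ed(k,f)(n) & \text{otherwise,}
\end{cases}
\]
and let $\mathcal E=\{\edh(k,f)\setdef k\in\nat,\ f\in\baire\}$.
\end{dfn}

\begin{lem}\label{l.medf}
The family $\mathcal E$ is a medf.
\end{lem}
\begin{proof}
Let $(k,f)\neq(j,h)$, and consider the points at which $\edh(k,f)$ and
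$\edh(j,h)$ agree. Only finitely many lie in neither of the sets $L(k,f)$ and
$L(j,h)$, by \eqref{f.codes}. Only finitely many lie in both, by \eqref{f.ad}.
At a point of agreement $n\in L(k,f)\setminus L(j,h)$ we have
$f(n)=\ed(j,h)(n)$, so by \eqref{f.level} there is at most one such point. By
symmetry, there is at most one in $L(j,h)\setminus L(k,f)$. Thus the members of
$\mathcal E$ are pairwise eventually different.

For maximality, let $f\in\baire$. We find a member of $\mathcal E$ which agrees
with $f$ infinitely often. If some level $L(k,f)$ is infinite, then $\edh(k,f)$
is such a member.

Otherwise, Lemma~\ref{l.konig} gives an infinite $\prec^f$-chain
$I\subseteq B(f)$. The sequences $s_{f(n)}$ for $n\in I$ extend one another and
satisfy $\lh(s_{f(n)})=n+1$. Write their union as $j\conc h$, with $j\in\nat$
and $h\in\baire$. Then $f$ agrees with $\ed(j,h)$ on $I$. Moreover,
$I\cap L(j,h)$ is finite: if $h\neq f$ this holds by \eqref{f.ad}, and if $h=f$
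then $L(j,h)$ is itself finite by assumption. So $f$ agrees with $\edh(j,h)$ on
the infinite set $I\setminus L(j,h)$.
\end{proof}

\section{Reading off the parameters}\label{s.closed}

\begin{lem}\label{l.closed}
The family $\mathcal E$ is $\Pi^0_1$.
\end{lem}
\begin{proof}
Membership in $B(f)$ and the relation $\prec^f$ are decidable uniformly in $f$.
So is membership in $L(k,f)$, since all predecessors of $n$ are smaller than
$n$. Hence one algorithm computes $\edh(k,f)$ from $k$ and $f$, for all $k$ and
$f$.

For an arbitrary $g\in\baire$ put
\[
k_g=s_{g(0)}(0)\qquad\text{and}\qquad f_g(n)=s_{g(2n+2)}(n+1),
\]
where $s(i)$ is read as $0$ if $i\geq\lh(s)$. If $g=\edh(k,f)$, then $g$ agrees
with $\ed(k,f)$ on the even numbers, because $L(k,f)$ contains only odd ones.
In this case, therefore, $k_g=k$ and $f_g=f$. It follows that for every
$g\in\baire$,
\[
g\in\mathcal E\iff(\forall n\in\nat)\;\; g(n)=\edh(k_g,f_g)(n).
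\]
The equation on the right is decided by an algorithm which halts for every
oracle $g$ and input $n$.
\end{proof}

Lemmas~\ref{l.medf} and~\ref{l.closed} together prove Theorem~\ref{t.main}.

\begin{thebibliography}{9}

\bibitem{hzz}
J.~He, Y.~Zhou and J.~Zhuang,
\emph{Closed maximal eventually different families for
$\boldsymbol{\Sigma}^0_3$ and weakly Farah ideals},
arXiv:2610.28275, 2026.

\bibitem{hs}
H.~Horowitz and S.~Shelah,
\emph{A Borel maximal eventually different family},
Ann. Pure Appl. Logic \textbf{175} (2024); arXiv:1605.07123.

\bibitem{konig}
D.~K\H{o}nig,
\emph{\"Uber eine Schlussweise aus dem Endlichen ins Unendliche},
Acta Sci. Math. (Szeged) \textbf{3} (1927), 121--130.

\bibitem{mathias}
A.~R.~D. Mathias,
\emph{Happy families},
Ann. Math. Logic \textbf{12} (1977), 59--111.

\bibitem{mcdonald}
L.~McDonald,
\emph{Maximal eventually different families of computable functions},
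arXiv:2607.17512, 2026.

\bibitem{schembecker}
L.~Schembecker,
\emph{Productivity of maximal eventually different families},
arXiv:2606.18137, 2026.

\bibitem{closed}
D.~Schrittesser,
\emph{On Horowitz and Shelah's Borel maximal eventually different family},
arXiv preprint, March 2017.

\bibitem{compact}
D.~Schrittesser,
\emph{Compactness of maximal eventually different families},
Bull. Lond. Math. Soc. \textbf{50} (2018), 340--348; arXiv:1704.04751.

\end{thebibliography}

\end{document}
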